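# Entanglement with Momentum Dissipation at Finite Higher-curvature Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study holographic entanglement with momentum relaxation without expanding in the higher-curvature couplings or in the strength of the sources. We obtain the universal logarithmic term in four dimensions for any smooth entangling surface, any profile of the marginal couplings and a general higher-curvature action. The sources add one term to Solodukhin's formula, and its coefficient is $\pi^3/48$ times the two-point coefficient of the marginal operators. For the Gauss-Bonnet black brane we prove that the critical separations of mutual and tripartite information strictly increase with the Gauss-Bonnet coupling $\lambda$ and strictly decrease with momentum relaxation. This holds for every strip width, every temperature and all $-7/36\le\lambda\le 9/100$. We also give sharp upper bounds on these separations, and show that parallel strips obey every holographic entropy inequality.

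## 1 Introduction

Holographic models of strongly coupled matter need a mechanism that relaxes momentum if their DC conductivity is to be finite. Andrade and Withers [1] supplied one by letting massless scalars grow linearly along the boundary directions, with slope $\alpha$. In the field theory this makes some marginal couplings depend on position. It is natural to ask what such a deformation does to entanglement, and which of the answers survive beyond Einstein gravity.

Mohammadi Mozaffar, Mollabashi and Omidi [2] found that $\alpha$ changes the logarithmic term of the holographic entanglement entropy (HEE) and moves the transition of mutual information to smaller separation. Tanhayi and Vazirian [3] added a Gauss-Bonnet (GB) term. Working to first order in $\lambda$ and in $\alpha^2$, they computed the logarithmic terms of the strip, sphere and cylinder, and read them as modified central charges. In the same approximation they observed that positive $\lambda$ delays the transitions and that tripartite information stays negative.

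Without sources, the logarithmic term is given by Solodukhin's formula [4], which has been recovered in Lovelock gravity [5] and in general higher-curvature gravity [6]. Relevant deformations were treated in [7]. For balls, the second-order response to a scalar source is known to be the same in all CFTs, including when the source depends on position [8]. Mutual information has been explored numerically in GB gravity [9] and in axion models [10], where it need not be monotonic in the parameters. Recently the strip $c$-function of four-dimensional black branes was shown to increase with the width, for the area functional and at first order in quadratic couplings [11]. We know of no proof that the transition points are monotonic, even at $\lambda=0$.

In this paper we remove both expansions of [3]. Our first result, (3.9), gives the logarithmic term for arbitrary surfaces, boundary metrics and sources in a general higher-curvature theory. It shows that the central charges are not modified, and that the $\lambda\alpha^2$ term of [3] comes entirely from the normalization of the marginal operators. Our second result, (4.10) and (4.11), establishes the monotonicity of the transition points and bounds them sharply. Such a bound does not hold in every holographic theory: in flavored ABJM theory the critical ratio exceeds its conformal value [12].

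Section 2 reviews the entropy functional. Section 3 derives the universal term and treats the strip at finite $\lambda$. Section 4 deals with mutual and tripartite information, and section 5 concludes. Some elementary inequalities are proved in the appendix.

## 2 Entanglement Entropy in Higher-curvature Gravity: A Short Review

Consider a five-dimensional action $\frac{1}{16\pi G_N}\int\sqrt{-g}\,F$, where $F$ is a parity-even function of the metric, the Riemann tensor, scalars $\phi^I$ and their first derivatives. We assume that $F$ is independent of $\phi$ when $\partial\phi=0$, and analytic around an AdS solution of radius $\tilde L$. Set $\tilde L=1$ for now and define

$$\mathcal R_{\mu\nu\rho\sigma}=R_{\mu\nu\rho\sigma}+g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho}.$$

Following [6], we expand around AdS. Give weight 2 to $\mathcal R$, and weight 1 to $\partial\phi$ and to extrinsic curvatures. The GB density $E$ satisfies

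$$E+4R+24=\mathcal R_{\mu\nu\rho\sigma}^2-4\mathcal R_{\mu\nu}^2+\mathcal R^2-8(R+12).$$

Since AdS is a solution, the terms of weight 0 and 2 in the pure curvature part of $F$ combine into a multiple of $R+12$. Hence

$$F=\kappa(R+12)-\tfrac12\gamma_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J+\kappa'(E+4R+24)+Q+(\text{weight}\ge6).\tag{2.1}$$

Here $Q$ has weight 4 and contains curvature only through $\mathcal R_{\mu\nu}$. It includes non-minimal couplings such as $\mathcal R^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$. Let $q$ be the coefficient of $\mathcal R_{\mu\nu}\mathcal R^{\mu\nu}$ in $Q$. We exclude the degenerate cases $\kappa=0$ and $\kappa=4q$. The combination $E+4R+24$ is the Chern-Simons point of GB gravity, whose field equation is quadratic in $\mathcal R$.

HEE is the extremal value of the functional of [13] over bulk surfaces $\Sigma$. For (2.1) it reads

$$4G_NS=\int_\Sigma\Big[\kappa+2\kappa'(R_\Sigma+2)+\tfrac12X^a{}_a-\tfrac q2K^aK_a+(\text{weight}\ge4)\Big],\qquad X^{\mu\nu}=\frac{\partial Q}{\partial\mathcal R_{\mu\nu}}.\tag{2.2}$$

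The index $a$ runs over the two normals, $K^a$ is the trace of the extrinsic curvature, and $R_\Sigma$ is the intrinsic curvature.

Beyond quadratic order the functional depends on a choice of splitting. The splittings of [13, 14] shift curvature components by terms quadratic in extrinsic curvature and rescale components that vanish in AdS. A term of weight $w$ in $F$ therefore contributes weight $w-2$ to (2.2). This is the only property of the splitting that we use.

## 3 Higher-curvature Gravity with Marginal Sources

### 3.1 Universal Term for an Arbitrary Region

Let the entangling surface $\partial A$ have induced metric $\sigma$, scalar curvature $R_\sigma$ and second fundamental form $k^a_{AB}$, with trace $k^a$ and traceless part $\hat k$. We impose the usual asymptotics

$$ds^2=\frac{dz^2+(g_0+z^2g_2)_{ij}dx^idx^j+O(z^{2+\delta})}{z^2},\qquad \phi=\phi_0(x)+O(z^2),\qquad x^a\big|_\Sigma=z^2u^a+O(z^{2+\delta}).\tag{3.1}$$

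Here $0<\delta\le1$, the $x^a$ are normal coordinates to $\partial A$, and the expansions may be differentiated. In a theory with extra massive modes, (3.1) requires that they are not excited at lower order. Since the area element grows as $dz/z^3$, terms of order $z^{2+\delta}$ in (2.2) are integrable. Local boundary terms at the cutoff $z=\epsilon$ produce no logarithm.

We first collect the geometry. Let $W$ and $P$ be the Weyl and Schouten tensors of $g_0$, and put $U=g_2+P$. In an orthonormal frame, the only components of $\mathcal R$ at order $z^2$ are

$$\mathcal R_{ijkl}=z^2\big(W_{ijkl}+g_{0\,ik}U_{jl}+g_{0\,jl}U_{ik}-g_{0\,il}U_{jk}-g_{0\,jk}U_{il}\big).\tag{3.2}$$

At order $z$, the only components of the extrinsic curvature of $\Sigma$ are

$$K^a_{AB}=z\,(k^a_{AB}-2u^a\delta_{AB})=z\,(\hat k^a_{AB}+\tfrac12Y^a\delta_{AB}),\qquad Y^a\equiv k^a-4u^a.\tag{3.3}$$

A term of weight $w$ is thus $O(z^w)$, and the terms omitted in (2.2) are finite.

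After a redefinition $z\to z+O(z^3)$, the induced metric on $\Sigma$ is $z^{-2}(dz^2+\sigma+z^2\sigma_2+\dots)$. Its area contains $\frac12\int_{\partial A}\mathrm{tr}\,\sigma_2\,\log(1/\epsilon)$, and its curvature is

$$R_\Sigma=-6+z^2(R_\sigma+2\,\mathrm{tr}\,\sigma_2)+\dots\tag{3.4}$$

It follows that the logarithmic coefficient of $\int_\Sigma(R_\Sigma+2)$ is $\int_{\partial A}R_\sigma$, whatever $\sigma_2$ is. Comparing (3.4) with the Gauss equation, evaluated with (3.2) and (3.3), gives

$$\mathrm{tr}\,\sigma_2=\tfrac12\big(W_\parallel-R_\sigma-\hat k^2\big)+\sigma^{ij}U_{ij}+\tfrac14Y^2,\qquad W_\parallel=\sigma^{ik}\sigma^{jl}W_{ijkl}.\tag{3.5}$$

Next we use the field equation. We absorb $Q$ into a redefinition of the metric, an idea used for HEE in [15]. Our small parameter is $z$, so the couplings in $Q$ may be finite. Let

$$\mathcal G_{\mu\nu}=\mathcal R_{\mu\nu}-\tfrac12\mathcal R\,g_{\mu\nu},\qquad \tilde X_{\mu\nu}=X_{\mu\nu}-\tfrac13X^\rho{}_\rho\,g_{\mu\nu}.$$

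Up to $O(z^4)$, the variation of $Q$ is $X^{\mu\nu}\delta\mathcal R_{\mu\nu}=\tilde X^{\mu\nu}\delta\mathcal G_{\mu\nu}$. To the same accuracy the linearized operator $\mathcal G^{\rm lin}$ can be moved onto $\tilde X$ by self-adjointness. The metric equation is therefore

$$\kappa\,\mathcal G_{\mu\nu}-\mathcal G^{\rm lin}_{\mu\nu}[\tilde X]=\tfrac12\gamma_{IJ}\big(\partial_\mu\phi^I\partial_\nu\phi^J-\tfrac12g_{\mu\nu}\,\partial\phi^I\!\cdot\partial\phi^J\big)+O(z^4).$$

The left side equals $\kappa\,\mathcal G_{\mu\nu}[\hat g]+O(z^4)$, where $\hat g=g-\tilde X/\kappa$. After $z\to z+O(z^3)$, the metric $\hat g$ again has the form (3.1), with the same $g_0$ and $u^a$. Contracting (3.2) for $\hat g$ gives $\kappa(2\hat U+g_0\,\mathrm{tr}\,\hat U)=M/2$, so that

$$\kappa\,\hat U_{ij}=\tfrac14\big(M_{ij}-\tfrac16g_{0\,ij}\,\mathrm{tr}M\big),\qquad M_{ij}=\gamma_{IJ}\,\partial_i\phi_0^I\,\partial_j\phi_0^J.\tag{3.6}$$

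The trace of $\tilde X$ along $\Sigma$ is $-X^a{}_a$. Hence $\int_\Sigma(\kappa+\frac12X^a{}_a)$ is $\kappa$ times the area in the metric $\hat g$, up to finite terms. Applying (3.5) to $\hat g$, the coefficient of $\log(1/\epsilon)$ in (2.2) becomes

$$\int_{\partial A}\Big[\frac\kappa4\big(W_\parallel-\hat k^2\big)-\frac{\kappa-8\kappa'}4R_\sigma+\frac18\Big(\sigma^{ij}-\frac13g_0^{ij}\Big)M_{ij}+\frac{\kappa-4q}8Y^2\Big].\tag{3.7}$$

To fix $Y$, shift $u^a$ by $\delta u^a$ on $z_0<z<z_1$, cutting off smoothly over unit intervals of $\log z$. The first variation of (2.2) is $-(\kappa-4q)\log(z_1/z_0)\int Y_a\delta u^a+O(1)$. It must vanish as $z_0\to0$, so $Y=0$, in agreement with [16].

Finally we restore $\tilde L$ and pass to field theory data. The central charges [5, 6] and the coefficient in $\langle\mathcal O_I(x)\mathcal O_J(0)\rangle=C_{IJ}/x^8$ [17] are

$$c=\frac{\pi\tilde L^3}{8G_N}\kappa,\qquad a=\frac{\pi\tilde L^3}{8G_N}(\kappa-8\kappa'),\qquad C_{IJ}=\frac{3\tilde L^3}{2\pi^3G_N}\gamma_{IJ}.\tag{3.8}$$

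With $\ell$ a size of the region, we arrive at

$$\boxed{S_{\rm univ.}=\log\frac\ell\epsilon\int_{\partial A}\Big[-\frac a{2\pi}R_\sigma-\frac c{2\pi}\big(\hat k^2-W_\parallel\big)+\frac{\pi^3}{48}C_{IJ}\Big(\sigma^{ij}-\frac13g_0^{ij}\Big)\partial_i\phi_0^I\,\partial_j\phi_0^J\Big].}\tag{3.9}$$

This is exact in the couplings and in the sources, and it is independent of the state. The first two terms are those of [4]. The third depends on the theory only through the Zamolodchikov metric $C_{IJ}$, as the second-order results for balls [8] would suggest.

### 3.2 Gauss-Bonnet Gravity with Linear Scalars

The model of [3] has $F=R+12/L^2+\frac12\lambda L^2E-\frac12\sum_{I=1}^3(\partial\phi^I)^2$ and $\phi^I=\alpha x^I$. Its black brane is

$$ds^2=\frac{L^2}{\rho^2}\Big(-f\,dt^2+\frac{d\rho^2}f+d\vec x^{\,2}\Big),\qquad f=\frac{1-\sqrt{1-4\lambda g}}{2\lambda},\qquad g=(1-y)(1+by),\tag{3.10}$$

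where

$$y=\frac{\rho^2}{\rho_h^2},\qquad b=1-\frac{\alpha^2\rho_h^2}4,\qquad T=\frac{1+b}{2\pi\rho_h}.$$

Thus $T\ge0$ means $|b|\le1$. As in [3], $T$ is defined with respect to $t$, so varying $\lambda$ at fixed $\alpha$ and $T$ keeps $\rho_h$ and the thermal entropy density fixed.

Let $f_\infty$ be the value of $f$ at $\rho=0$. Then $\tilde L^2=L^2/f_\infty$, $\kappa=1-2\lambda f_\infty$, $\kappa'=\lambda f_\infty/2$ and $Q=0$. For any region on a constant time slice, the last term of (3.9) is

$$\frac{L^3\alpha^2}{32G_N\,f_\infty^{3/2}}\,\mathrm{Area}(\partial A)\,\log\frac\ell\epsilon.\tag{3.11}$$

To first order in $\lambda$, the quantities (3.11), $a$ and $c$ carry the factors $1-\frac32\lambda$, $1-\frac{15}2\lambda$ and $1-\frac72\lambda$. These reproduce the strip, sphere and cylinder results of [3]. The three $\alpha$-dependent corrections found there are all instances of (3.11).

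### 3.3 HEE of a Strip

From now on we take $(\alpha,T)\neq(0,0)$ and work in the window $-7/36\le\lambda\le9/100$ of [18]. The variable $\mu=\lambda f$ obeys $\mu(1-\mu)=\lambda g$, so $-\frac16\le\mu\le\frac1{10}$.

Consider a strip of width $\ell$ along $x$ and transverse area $H^2$. As in [3], the competing surfaces are invariant under transverse translations. They are curves in the $(x,\rho)$ plane, with induced metric $ds^2+e^{2A}(dx_2^2+dx_3^2)$, where $e^A=L/\rho$ and $R_\Sigma=-4\ddot A-6\dot A^2$. Integrate by parts in $\frac1{4G_N}\int(1+\lambda L^2R_\Sigma)$. The standard boundary term [5] cancels the endpoint contribution and leaves

$$S=N\int\frac{1+2\mu\cos^2\theta}{\rho^3}\sqrt{dx^2+\frac{d\rho^2}f},\qquad v\equiv\Big|\frac{dx}{d\rho}\Big|=\frac{\tan\theta}{\sqrt f},\qquad N=\frac{H^2L^3}{4G_N}.\tag{3.12}$$

As a check, at $\theta=0$ the integrand is $\rho^{-3}(1+2\lambda f)/\sqrt f$. Its derivative with respect to $g$ is $-\frac12\rho^{-3}f^{-3/2}$, which gives (3.11) again.

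Write (3.12) as $N\int\mathcal L(\rho,v)\,|d\rho|$. Then

$$\rho^3\partial_v\mathcal L=(1-2\mu\cos^2\theta)\sin\theta.$$

The derivative of the right side with respect to $\sin\theta$ is

$$\Delta=1-2\mu+6\mu\sin^2\theta\in[\tfrac13,\tfrac75].$$

So $\mathcal L$ is positive and strictly convex in $v$. The extremal arc with turning point $\rho_t$ is uniquely determined by

$$(1-2\mu\cos^2\theta)\sin\theta=\xi^3,\qquad \xi=\frac\rho{\rho_t},\qquad \ell=2\rho_t\int_0^1v\,d\xi.\tag{3.13}$$

We will not need to solve this cubic. Regard $v$ as a function of $(\xi,g,\lambda)$ and define

$$\eta=-\frac{\partial\log v}{\partial\log g},\qquad\zeta=\frac{\partial\log\eta}{\partial\log g},\qquad B=\frac3{2(3-2g)}.$$

The appendix proves the following properties.

* **(P1)** $\eta$ is positive and non-decreasing in $\xi$. Also $\lambda\,\partial_\lambda\log v=\frac12-\eta$, and this has the sign of $\lambda$.
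* **(P2)** $\zeta<0$ for $\lambda>0$, and $\zeta=0$ for $\lambda=0$.
* **(P3)** For $\lambda<0$,
$$0\le\eta(\xi,g)-\eta(0,g)<\zeta\le\tfrac{14}9gB,\qquad\eta\le B,\qquad1+\zeta-\eta\le B.$$

Since $g$ decreases with $\rho$ and $\eta>0$, the width $\ell$ strictly increases with $\rho_t$. By the bounds on $\Delta$, the slope $v$ lies between constant multiples of $\xi^3/\sqrt{g(1-\xi^6)}$. Hence $\ell$ covers $(0,\infty)$ as $\rho_t$ covers $(0,\rho_h)$.

The arc is also the global minimum among curves with its endpoints. To see this, let $\Pi(\rho,p)=\inf_v(\mathcal L-pv)$. This is non-negative for $p\le\rho^{-3}$ and vanishes at $p=\rho^{-3}$. Any curve of width $\ell$ with deepest point $\rho_*$ obeys

$$\frac SN\ \ge\ \frac{\ell}{\rho_*^3}+2\int_\epsilon^{\rho_*}\Pi(\rho,\rho_*^{-3})\,d\rho.$$

The derivative of the right side with respect to $\rho_*$ is $3\rho_*^{-4}(\ell(\rho_*)-\ell)$, where $\ell(\rho_*)$ is the increasing width function, taken at the cutoff. The bound is therefore smallest when $\ell(\rho_*)=\ell$, and there the arc saturates it. Differentiating the minimum with respect to $\ell$ gives

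$$S'(\ell)=\frac N{\rho_t^3},\tag{3.14}$$

a relation familiar from [19]. In particular $S(\ell)$ is increasing and strictly concave.

## 4 Holographic $n$-partite Information

### 4.1 Holographic Mutual Information

Take $n\ge2$ strips of width $\ell$ with gaps $h$. The entropy of the disconnected configuration minus that of the fully connected one is

$$F_n=nS(\ell)-(n-1)S(h)-S\big(n\ell+(n-1)h\big)=(n-1)\int_h^\ell S'-\int_\ell^{n\ell+(n-1)h}S'.\tag{4.1}$$

It strictly decreases with $h$, diverges as $h\to0$, and is negative at $h=\ell$. It therefore has exactly one zero $h=r_n\ell$, with $0<r_n<1$. The mutual information is $\max(F_2,0)$, so $r_2$ locates the disentangling transition [20].

The mutual information itself is not monotonic in $\alpha$ with a fixed sign: the $\alpha^2$ correction found in [2, 3] changes sign at $h/\ell=\sqrt2-1$. We compare zeros instead. Suppose that $\tilde S'/S'$ is strictly increasing in the width. The first integral in (4.1) involves only widths below $\ell$, and the second only widths above $\ell$. Hence at $h=r_n\ell$ we have $\tilde F_n<\big(\tilde S'(\ell)/S'(\ell)\big)F_n=0$. That is,

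$$\tilde S'/S'\ \text{strictly increasing}\quad\Longrightarrow\quad\tilde r_n<r_n.\tag{4.2}$$

To apply this, let $\langle\cdot\rangle$ denote the average over $\xi\in(0,1)$ with weight proportional to $v\,d\xi$. Regard functions on the arc as functions of $(\xi,y)$, evaluated at $y=\xi^2\rho_t^2/\rho_h^2$. Put

$$D=\tfrac12\rho_t\partial_{\rho_t}\big|_\xi=y\partial_y,\qquad w=-\log g,\qquad\chi=D\log v=\eta\,Dw>0.$$

Then

$$D\langle O\rangle=\langle DO\rangle+\mathrm{Cov}(O,\chi).\tag{4.3}$$

By (3.13) and (3.14), for any parameter $p$ of the background,

$$\frac{\partial\log S'}{\partial\log\ell}=-\frac3{1+2\langle\chi\rangle},\qquad\partial_p\log S'\big|_\ell=\frac{3\,\langle\partial_p\log v\rangle}{1+2\langle\chi\rangle},\tag{4.4}$$

where the last derivative is taken at fixed $\xi$ and $\rho_t$.

**Dependence on the width.** Because $|b|\le1$, the series

$$w=\sum_{m\ge1}\frac{1+(-b)^m}m\,y^m$$

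has non-negative coefficients. The Cauchy-Schwarz inequality then gives $w\,D^2w\ge(Dw)^2$. By (P2) and (P3), $\zeta w\le\frac73we^{-w}\le\frac7{3e}<1$. Therefore

$$D\chi=\eta\big(D^2w-\zeta(Dw)^2\big)>0.\tag{4.5}$$

Together with (P1), this shows that $\chi$ increases along the arc. Any function that increases along the arc thus has non-negative covariance with $\chi$. Equation (4.3) also gives $D\langle\chi\rangle>0$.

By (4.4), $\ell^3S'$ is strictly increasing, and $\log S'$ is strictly convex in $\log\ell$. The first statement is the analogue, at finite $\lambda$, of the monotonicity found in [11]. The second says that $S'(s\ell)/S'(\ell)$ strictly increases with $\ell$ for every $s>1$.

**Dependence on $\lambda$.** For $\lambda\ne0$, property (P1) and (4.3) give

$$\langle\partial_\lambda\log v\rangle=\frac{\frac12-\langle\eta\rangle}\lambda>0,\qquad D\langle\eta\rangle=-\langle\zeta\chi\rangle+\mathrm{Cov}(\eta,\chi).\tag{4.6}$$

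If $\lambda>0$, then $\zeta<0$ and $\eta$ increases along the arc, so $D\langle\eta\rangle>0$.

If $\lambda<0$, write the covariance as the integral of $(\eta_1-\eta_2)(\chi_1-\chi_2)$ over pairs $\xi_2<\xi_1$, with the product measure. For such a pair $g_2>g_1$. By (P1) and $\zeta>0$, we have $\eta_2\ge\eta(0,g_2)\ge\eta(0,g_1)$. Also $0\le\chi_1-\chi_2\le\chi_1$. Property (P3) now yields

$$(\eta_1-\eta_2)(\chi_1-\chi_2)\le\big(\eta_1-\eta(0,g_1)\big)\chi_1<\zeta_1\chi_1.$$

Thus $\mathrm{Cov}(\eta,\chi)<\langle\zeta\chi\rangle$, and $D\langle\eta\rangle<0$.

For either sign of $\lambda$, the numerator of $\partial_\lambda\log S'$ in (4.4) is positive and decreasing, while the denominator increases. So $\partial_\lambda\log S'$ strictly decreases with $\ell$.

**Dependence on $\alpha$.** At $T=0$, the ratio $r_n$ depends on $\alpha$ only through $\alpha\ell$, which is the case already treated. At fixed $T>0$, the parameter $\tau=-\log\rho_h$ increases with $\alpha$, and $\partial_\tau b=-(1+b)$. Hence $\partial_\tau w=2Dw+\psi$, and (4.4) becomes

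$$\partial_\tau\log S'=3(1-\Psi),\qquad\Psi=\frac{1-\langle\eta\psi\rangle}{1+2\langle\chi\rangle},\qquad\psi=\frac{(1+b)y}{1+by}.\tag{4.7}$$

We show that $\Psi$ strictly decreases with $\rho_t$. Put $s=\sqrt{1-g}$. Since $by\le s$, we have $\psi=1-g/(1+by)^2\le2s/(1+s)$. Therefore

$$B\psi\le\frac{3s}{(1+s)(1+2s^2)}\le\frac23,\tag{4.8}$$

where the last step is equivalent to $(2s-1)^2(s+2)\ge0$. By (P1) and (P3), $\eta\psi\le\frac23$ for every $\lambda$. There are two cases.

*Case 1: $\lambda\ge0$ or $b\le0$.* We have

$$D\log(\eta\psi)=\frac1{1+by}-\zeta\,Dw.$$

For $\lambda\ge0$ this is positive by (P2). For $\lambda<0$ and $b\le0$, we have $g\,Dw=1-g+by^2\le1-g$. Then $\zeta\,Dw\le\frac{14}9B(1-g)\le\frac79$, and the expression is again positive. So $\eta\psi$ increases along the arc, and (4.3) gives $D\langle\eta\psi\rangle>0$. The numerator of $\Psi$ is positive and decreasing, and its denominator increases.

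*Case 2: $\lambda<0$ and $b>0$.* Here we compare the growth rates of numerator and denominator. Since $1-g=(1-b)y+by^2$, the function $\beta=D\log(1-g)$ satisfies $\beta\ge1$ and $D\beta\ge0$. Using $Dw=\beta(1-g)/g$, we find

$$\frac{D\chi}\chi-\chi\ \ge\ \beta\Big[1-(\zeta+\eta-1)\frac{1-g}g\Big].$$

By (P3),

$$(\zeta+\eta-1)\frac{1-g}g\le\frac{(26g-9)(1-g)}{6g(3-2g)}<\frac12,$$

because $20g^2-26g+9>0$ for all $g$. Thus $D\chi>\frac12\chi+\chi^2$. With (4.3) and $\langle\chi^2\rangle\ge\langle\chi\rangle^2$, this gives

$$D\log\big(1+2\langle\chi\rangle\big)>\langle\chi\rangle.\tag{4.9}$$

For the numerator, note that

$$\frac{D\psi}{Dw}=(1-\psi)\frac{1+b}{1-b+2by}\ge1-\psi.$$

Then (P3) and (4.8) imply

$$D(\eta\psi)+\eta\psi\chi=\chi\Big[\psi(\eta-\zeta)+\frac{D\psi}{Dw}\Big]\ge\chi\big[1-\psi(1+\zeta-\eta)\big]\ge\frac\chi3.$$

By (4.3), $D\langle\eta\psi\rangle\ge(\frac13-\langle\eta\psi\rangle)\langle\chi\rangle\ge-\frac13\langle\chi\rangle$. Since $1-\langle\eta\psi\rangle\ge\frac13$, we obtain $D\log(1-\langle\eta\psi\rangle)\le\langle\chi\rangle$. Together with (4.9), this proves $D\Psi<0$.

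**The transition points.** Integrating $\partial_\lambda\log S'$ or $\partial_\tau\log S'$ over a finite range of the parameter gives a strictly monotonic ratio $\tilde S'/S'$, to which (4.2) applies. The same is true of $S'(s\ell)/S'(\ell)$. We conclude that for every $n\ge2$, $\ell>0$, $(\alpha,T)\neq(0,0)$ and $-7/36\le\lambda\le9/100$,

$$\boxed{r_n(\lambda,\alpha,T,\ell)\ \text{strictly increases with }\lambda\text{, and strictly decreases with }\alpha\text{ and with }\ell.}\tag{4.10}$$

In pure AdS, $S'\propto\ell^{-3}$, so the critical ratio $r_n^{\rm AdS}$ is independent of $\lambda$. Since $\ell^3S'$ increases, (4.2) also gives

$$\boxed{r_n<r_n^{\rm AdS},\qquad r_2^{\rm AdS}=\sqrt3-1,\qquad r_3^{\rm AdS}=\tfrac12(\sqrt7-1).}\tag{4.11}$$

The bounds are approached as $\ell\to0$. A positive GB coupling therefore always delays the transition, but it never fully compensates for momentum relaxation or temperature.

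### 4.2 Holographic Tripartite Information

For three equal strips, a configuration that joins only the two outer strips never dominates, because $S$ is increasing. Strict concavity gives

$$F_3-2F_2=2S(2\ell+h)-S(\ell)-S(3\ell+2h)>0.$$

So $r_2<r_3$, and joining a single adjacent pair never dominates for the union of all three. Hence

$$I^{[3]}=2\max(F_2,0)-\max(F_3,0).\tag{4.12}$$

This is strictly negative for $h<r_3\ell$ and zero beyond. It has exactly two transitions, at $r_2$ and $r_3$, and both obey (4.10) and (4.11).

The sign extends to arbitrary strips. The usual cutting argument [21] is delicate in Lovelock gravity, because it needs a minimum principle that covers surfaces with corners [22]. For strips, section 3.3 supplies this principle: the functional (3.12) is positive and additive on piecewise smooth curves, and the smooth arcs minimize it.

Take any finite set of parallel strips, with arbitrary widths and gaps, and group them into parties. A curve homologous to a union of parties splits into paths pairing the endpoints, and possibly closed loops. Each path costs at least as much as the arc with the same endpoints, and loops have positive cost. The entropy is therefore attained on a union of arcs.

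Now cut the $(x,\rho)$ plane along the arcs joining all pairs of endpoints. The arcs are analytic, so there are finitely many cells. Form a graph with one vertex per cell, and weight each edge by (3.12) evaluated on the common boundary. Cells touching a party carry its label, and cells touching the complement or the horizon belong to the purifier. Every cut of this graph is a homologous curve, and each minimizing union of arcs is a cut. The entropies are thus minimal cuts of a graph with non-negative weights.

Bao et al. [23] proved that the minimal-cut vectors of such graphs are exactly the entropy vectors of the Ryu-Takayanagi formula. Consequently, **parallel strips in the background (3.10) satisfy every holographic entropy inequality, for any number of parties.** In particular, $I^{[3]}\le0$ for arbitrary widths and separations.

## 5 Conclusion

We have extended the first-order entanglement results of [3] to finite couplings. The universal term (3.9) holds for any smooth surface and any marginal source, and it depends on the bulk action only through $a$, $c$ and $C_{IJ}$. In the GB model, the transitions of mutual and tripartite information move monotonically with $\lambda$, $\alpha$ and $\ell$, and always occur before their conformal values. Monogamy for strips holds together with all other holographic entropy inequalities.

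These statements have limits. Formula (3.9) was derived holographically, and we have not proved it for a general CFT. The strip results use the standard restriction to translation-invariant surfaces. They treat GB gravity as a classical model, although at finite $\lambda$ causality requires additional higher-spin states [24]. We have not settled whether $r_n$ is monotonic in $T$ at fixed $\alpha>0$, and we have not revisited the Wilson loop of [3].

## Appendix

Here we prove (P1)–(P3). Put

$$\nu=\mu\cos^2\theta,\qquad j=\frac{1-\mu}{1-2\mu},\qquad\text{so that}\quad\Delta=1+4\mu-6\nu.$$

For $\lambda=0$ we have $\eta=\frac12$ and $\zeta=0$, so assume $\lambda\neq0$. Equation (3.13) reads

$$(1-2\nu)^2(1-\nu/\mu)=\xi^6,\qquad v=\frac{\xi^3}{(1-2\nu)\sqrt{\nu/\lambda}}.$$

Differentiating at fixed $\xi$ gives

$$\frac{\partial\mu}{\partial\log g}=j\mu,\qquad\frac{\partial\nu}{\partial\log g}=\frac{j\nu(1-2\nu)}\Delta.$$

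It follows that

$$\eta=\frac{j(1-6\nu)}{2\Delta}=\frac j2\Big(1-\frac{4\mu}\Delta\Big),\qquad\zeta=\frac\mu{(1-2\mu)^2}-\frac{4j\mu}\Delta J,\qquad J=1+\frac{6\nu(1-2\nu)}{(1-6\nu)\Delta}.\tag{A.1}$$

**Proof of (P1).** We have $\eta>0$ because $\nu\le\frac1{10}$. At fixed $g$, the angle $\theta$ increases with $\xi$, and $\partial\eta/\partial\sin^2\theta=12j\mu^2/\Delta^2\ge0$. The product $\sqrt g\,v$ depends only on $\xi$ and $\lambda g$. Hence

$$\lambda\,\partial_\lambda\log v=\frac12-\eta=\frac{\mu(3-8\mu+6\nu)}{2\Delta(1-2\mu)},$$

which has the sign of $\mu$.

**Proof of (P2).** For $0<\mu\le\frac1{10}$ we have $j\ge1$, $J\ge1$ and $\Delta\le\frac75$. Thus $\zeta\le\mu\big(\frac{25}{16}-\frac{20}7\big)<0$.

**Proof of (P3).** Let $\mu<0$ and $t=-6\nu\in[0,1]$. Then $\Delta\ge\frac13+t$, so

$$0\le1-J\le\frac{t(3+t)}{(1+t)(1+3t)}\le\frac12.$$

The last step is $(1-t)^2\ge0$. From $J\ge\frac12$, and $\Delta=1-2\mu$ at $\xi=0$, we get

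$$\zeta\ge\frac{2j|\mu|}\Delta-\frac{|\mu|}{(1-2\mu)^2}>\frac{2j|\mu|}\Delta-\frac{2j|\mu|}{1-2\mu}=\eta(\xi,g)-\eta(0,g)\ge0.$$

Now put $x=-6\mu\in(0,1]$. From $J\le1$ and $4j|\mu|/\Delta=2\eta-j$, we get

$$1+\zeta-\eta\le\eta+\frac{2x^2}{(6+2x)^2}.\tag{A.2}$$

The inequalities $\Delta\ge1+4\mu$ and $g=\mu(1-\mu)/\lambda\ge x(6+x)/7$ give

$$\eta\le\frac{3(6+x)}{2(6+2x)(3-2x)},\qquad B\ge\frac{21}{2(21-12x-2x^2)}.$$

Subtracting,

$$B-\eta\ge\frac{3x(9-4x+2x^2)}{2(21-12x-2x^2)(6+2x)(3-2x)}\ge\frac x{2(6+2x)(3-2x)}\ge\frac{2x^2}{(6+2x)^2}.$$

Here we used $9-4x+2x^2\ge7$ and $4x(3-2x)\le\frac92$. With (A.2), this proves $\eta\le B$ and $1+\zeta-\eta\le B$.

Finally, $|\mu|\le|\lambda|g\le\frac7{36}g$, so (A.1) gives

$$\zeta\le\frac{4j|\mu|}\Delta\le8|\mu|\,\eta\le\frac{14}9gB.$$
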